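\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{convention}[lem]{Convention}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
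\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\alg}[1]{\langle #1\rangle}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Ext from the completion]{Ext from the completion over algebraic and analytic local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be the henselization of a local ring essentially of finite type over a
field of characteristic zero. For every finitely generated $R$-module $M$ we
determine the degrees in which $\Ext^i_R(\comp R,M)$ is non-zero. If
$|R|=\aleph_t$, then $\pd_R(\comp R)=\min\{\dim(R),\max\{t,1\}\}$. Thus, over
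the algebraic complex power series in two or more variables, $\Ext^1$ alone
detects completeness and ascent of module structures if and only if the
continuum hypothesis holds. Over convergent power series it never does: we prove
in ZFC that, in two or more variables, every endomorphism of the
$\bbc\{x\}$-module $\bbc[[x]]/\bbc\{x\}$ is multiplication by a convergent series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All rings below are commutative, and $(R,\m,k)$ denotes a noetherian local ring
with completion $\comp R$. An $R$-module $N$ is said to \emph{satisfy NAK} when
$N=\m N$ forces $N=0$.

Our starting point is a criterion that was obtained in stages by Frankild and
Sather-Wagstaff~\cite{FS}, by Frankild, Sather-Wagstaff, and Wiegand~\cite{FSW},
and by Anderson and Sather-Wagstaff~\cite{AS}.

\begin{thm}\label{thm:old}
Let $\vf\colon R\to S$ be a flat local homomorphism of noetherian rings with
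$R/\m\cong S/\m S$ via $\vf$. For a finitely generated $R$-module $M$, the
following are equivalent.
\begin{enumerate}[\rm(i)]
\item The $R$-module structure of $M$ extends to an $S$-module structure.
\item $\Ext^i_R(S,M)=0$ for all $i\geq1$.
\item $\Ext^i_R(S,M)$ satisfies NAK for $1\leq i\leq\dim_R(M)$.
\end{enumerate}
\end{thm}

For $S=\comp R$, condition (i) says that $M$ is complete. So a module that is not
complete has a large Ext-module in some degree. The theorem does not say which.

\begin{question}\label{q:main}
For which $i$ is $\Ext^i_R(\comp R,M)$ non-zero? In particular, what is
$\pd_R(\comp R)$, and does $\Ext^1$ suffice in Theorem~\ref{thm:old}?
\end{question}

For discrete valuation rings, $\Ext^1_R(\comp R,R)$ is computed in~\cite{AS}.
Asgharzadeh and Mahdavi~\cite{AM} ask for $\pd_R(\comp R)$, give examples where
it is $2$ and $3$, and make further computations of $\Ext^*_R(\comp R,R)$.
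There is an older parallel problem for the fraction field $Q$, whose projective
dimension depends on cardinality by work of Osofsky~\cite{Os}. For a polynomial
ring $A$ in $d$ variables over a field of cardinality $\aleph_t$, Gruson
conjectured that $\Ext^i_A(Q,A)\neq0$ exactly when $i=\min\{d,t+1\}$.
Thorup~\cite{Th}, building on~\cite{Gr}, settled the case $i=1$, and
Nakamura~\cite{Na} the case $\min\{d,t+1\}=2$.

We study Question~\ref{q:main} for the henselian local rings of algebraic and
analytic geometry.

\begin{defn}\label{defn:rings}
For a finite list $x$ of variables, $k\alg x$ is the ring of algebraic power
series, that is, the henselization of $k[x]_{(x)}$. The ring of convergent power
series is $\bbc\{x\}$. We call $R$ \emph{algebraic} if it is a quotient of some
$k\alg x$ with $\operatorname{char}(k)=0$, and \emph{analytic} if it is a quotient
of some $\bbc\{x\}$.
\end{defn}

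The algebraic local rings are precisely the henselizations of local rings
essentially of finite type over fields of characteristic zero. For these, our
main theorem answers Question~\ref{q:main} completely.

\begin{thm}\label{thm:alg}
Let $R$ be algebraic with $|R|=\aleph_t$. Set $c=\max\{t,1\}$ if $t$ is finite,
and $c=\infty$ otherwise. Then
$$\pd_R(\comp R)=\min\{\dim(R),c\},$$
and each finitely generated $R$-module $M$ has the following properties.
\begin{enumerate}[\rm(a)]
\item For $i<c$, one has $\Ext^i_R(\comp R,M)\neq0$ if and only if $\HH^i_\m(M)\neq0$.
\item For $i=c$, one has $\Ext^i_R(\comp R,M)\neq0$ if and only if $\dim_R(M)\geq c$.
\item For $i>c$, one has $\Ext^i_R(\comp R,M)=0$.
\end{enumerate}
\end{thm}

For uncountable rings the cutoff is $t$. This is one less than the number $t+1$
in Gruson's conjecture and in the general bound for flat modules
(Fact~\ref{fact:pd}). The difference matters most over $\bbc$, where the next
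result ties ascent to the continuum hypothesis.

\begin{cor}\label{cor:ascent}
For an algebraic local ring $R$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\dim(R)\leq1$ or $|R|\leq\aleph_1$.
\item Each finitely generated $M$ with $\Ext^1_R(\comp R,M)=0$ is complete.
\item For each $\vf\colon R\to S$ as in Theorem~\ref{thm:old} and each finitely
generated $M$ such that $\Ext^1_R(S,M)$ is finitely generated over $S$, the
$R$-module structure of $M$ extends to an $S$-module structure.
\end{enumerate}
\end{cor}

Analytic rings behave differently, and the difference needs no set-theoretic
hypothesis.

\begin{thm}\label{thm:an}
Let $R$ be analytic, and let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\rm(a)]
\item If $R=\bbc\{x_1,\ldots,x_d\}$ with $d\geq2$, then each $R$-linear
endomorphism of $\comp R/R$ is multiplication by an element of $R$.
\item One has $\Ext^1_R(\comp R,M)=0$ if and only if $\HH^1_\m(M)=0$.
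\item If the continuum hypothesis holds, then all conclusions of
Theorem~\ref{thm:alg} hold for $R$ with $c=2$.
\end{enumerate}
\end{thm}

Section~\ref{sec:back} collects known facts and reduces the vanishing statements
to regular rings. Section~\ref{sec:cube} proves a gluing theorem for algebraic
series on generic hyperplanes. In Section~\ref{sec:alg} this is combined with
residues and twisted de Rham cohomology to prove Theorem~\ref{thm:alg} and
Corollary~\ref{cor:ascent}. Section~\ref{sec:an} proves Theorem~\ref{thm:an} by an
independent interpolation argument, and Section~\ref{sec:ex} contains examples.

\section{Background Material}\label{sec:back}

\begin{convention}
Complexes are indexed cohomologically, and $\shift$ is the suspension. We write
$C\in\D^{\geq r}$ if $\HH^i(C)=0$ for all $i<r$. The \emph{dimension} of a prime
$\p$ is that of the quotient by $\p$, and $\kappa(\p)$ is its residue field.
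\end{convention}

\begin{fact}\label{fact:rings}
Algebraic and analytic local rings are excellent and henselian, and they have
dualizing complexes. Hence their formal fibers are geometrically
integral~\cite[(18.9.1)]{EGA}; in particular, completions of such domains are
domains. Each such domain of dimension $e$ is module-finite over a subring
$k\alg{y_1,\ldots,y_e}$, respectively $\bbc\{y_1,\ldots,y_e\}$.
\end{fact}

\begin{fact}\label{fact:pd}
Let $F$ be a flat $R$-module. Then $\pd_R(F)\leq\dim(R)$ by~\cite{Je,RG}, so
$\Ext^i_R(F,M)=0$ for $M$ finitely generated and $i>\dim_R(M)$. If
$|R|\leq\aleph_s$ with $s$ finite, then $\pd_R(F)\leq s+1$
by~\cite[Theorem 7.10]{GJ}. Also $\Ext^i_R(F,\comp R)=0$ for $i\geq1$
by~\cite[Theorem 2.3]{BF}.
\end{fact}

\begin{fact}\label{fact:hom}
In the setting of Theorem~\ref{thm:old}, evaluation at $1$ identifies
$\Hom_R(S,M)$ with the largest submodule of $M$ whose structure extends to $S$;
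see~\cite[Corollary 1.7]{FSW}. In particular, $\Hom_R(\comp R,R)=0$ if $R$ is a
domain that is not complete.
\end{fact}

The next lemma is a standard acyclicity criterion.

\begin{lem}\label{lem:fiber}
Let $B$ be a Cohen--Macaulay ring, let $C$ be a bounded complex of $B$-modules,
and let $r$ be an integer. Assume that each prime $\q$ satisfies one of the
following.
\begin{enumerate}[\rm(1)]
\item The terms of $C_\q$ are flat, and $\kappa(\q)\otimes_BC\in\D^{\geq r-\Ht\q}$.
\item $\HH^p_\q(C^i_\q)=0$ whenever $p+i<r$.
\end{enumerate}
Then $C\in\D^{\geq r}$.
\end{lem}

\begin{proof}
In both cases $\mathbf R\Gamma_\q(C_\q)\in\D^{\geq r}$. Indeed, in case (1) this
complex is $\shift^{-h}\HH^h_\q(B_\q)\otimes C_\q$ with $h=\Ht\q$, and
$\HH^h_\q(B_\q)$ is a union of modules of finite length. On the other hand, if
$\HH^i(C)$ is the lowest non-zero cohomology module and $\q$ is associated to it,
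then $\HH^i_\q(C_\q)\neq0$. Hence $i\geq r$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $R$ be algebraic or analytic, and accordingly let $R^{(e)}$ denote
$k\alg{y_1,\ldots,y_e}$ or $\bbc\{y_1,\ldots,y_e\}$. Let $1\leq c\leq\infty$, and
assume that
$$\RHom_{R^{(e)}}(\comp{R^{(e)}},R^{(e)})\in\D^{\geq\min\{e,c\}}\qquad\text{for all $e$.}$$
Then statement {\rm(a)} of Theorem~\ref{thm:alg} holds for $R$ and $c$. If also
$\pd_R(\comp R)\leq c$, then all conclusions of that theorem hold.
\end{lem}

\begin{proof}
Let $\omega$ be a normalized dualizing complex. Set $N^\dagger=\RHom_R(N,\omega)$
and $\Phi(N)=\RHom_R(\comp R,N^\dagger)$. We claim that, for a finitely generated
module $N$ of dimension $e$, the cohomology of $\Phi(N)$ lies in degrees between
$\min\{0,c-e\}$ and $0$. The upper bound follows from Fact~\ref{fact:pd}, because
$\dim_R(\HH^{-j}(N^\dagger))\leq j$. For the lower bound, a prime filtration
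reduces us to $N=R/\p$. This ring is finite over $R^{(e)}$, and adjointness gives
$$\Phi(R/\p)\simeq\shift^e\RHom_{R^{(e)}}\bigl(R/\p,\RHom_{R^{(e)}}(\comp{R^{(e)}},R^{(e)})\bigr).$$
The claim follows. Thus $\Phi$ is an exact contravariant module-valued functor on
finitely generated modules of dimension at most $c$. As $\Phi(k)\cong k$, it takes
non-zero modules to non-zero modules.

Set $K^j=\HH^{-j}(M^\dagger)$. This module has dimension at most $j$, and by local
duality it vanishes exactly when $\HH^j_\m(M)$ does. Let $\tau_{\geq-c}$ and
$\tau_{<-c}$ denote truncations. There is an exact triangle
$$\Phi(\tau_{\geq-c}M^\dagger)\to\RHom_R(\comp R,M)\to\Phi(\tau_{<-c}M^\dagger)\to.$$
By the claim, the first term has cohomology $\Phi(K^i)$ in each degree $i\leq c$,
and the third term is in $\D^{\geq c}$. So $\Phi(K^i)\to\Ext^i_R(\comp R,M)$ is
bijective for $i<c$ and injective for $i=c$. This proves (a).

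Assume that $\pd_R(\comp R)\leq c$. Then (c) holds. If $c$ is finite, then
$\Ext^c_R(\comp R,-)$ is right exact. A module $M$ of dimension at least $c$ has a
quotient $M/\p M$ of dimension $c$, and $\HH^c_\m(M/\p M)\neq0$. With
Fact~\ref{fact:pd} this gives (b). The value of $\pd_R(\comp R)$ follows on taking
$M=R$.
\end{proof}

\section{Generic Hyperplane Sections}\label{sec:cube}

The goal of this section is Theorem~\ref{thm:cube}. We first fix some linear algebra.

\begin{convention}\label{conv:cube}
Set $[n]=\{1,\ldots,n\}$. An \emph{$n$-cube} $X$ is a family of $\bbq$-vector
spaces $X_J$, for $J\subseteq[n]$, with compatible maps $X_J\to X_{J'}$ for
$J\subseteq J'$. Its complex has $\bigoplus_{|J|=i}X_J$ in degree $i$, with the
usual alternating differential. We denote the cohomology by $\HH^i(X)$ and set
$$T(X)=\HH^n(X)=X_{[n]}\Big/\sum_j\operatorname{im}(X_{[n]\sm j}).$$
The cube is \emph{exact} if $\HH^i(X)=0$ for $i<n$. Let $X|J$ be its restriction
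to the subsets of $J$. Let $X^j$ be the $n$-cube obtained by replacing $X_J$ with
$0$ whenever $j\notin J$. If $X$ is exact, the long exact sequence for
$X^n\subseteq X$ gives
\begin{equation}\label{eq:face}
0\to T(X|[n-1])\to T(X^n)\to T(X)\to0.
\end{equation}

A \emph{splitting} of $X$ is a family of subspaces $V_J\subseteq X_J$ such that
each map $\bigoplus_{J'\subseteq J}V_{J'}\to X_J$ is bijective. A cube that is
constant on the sets containing a fixed $J\neq[n]$, and zero elsewhere, has no
cohomology. So if $X$ has a splitting, then $X$ and all $X^j$ are exact.

Our cubes carry sets $\g_1,\ldots,\g_n$ of endomorphisms. Members of distinct
sets commute, and $\g_j$ kills $X_J$ when $j\notin J$. The symbol $\partial_J$
denotes any product $\prod_{j\in J}\partial_j$ with $\partial_j\in\g_j$. We
consider the following condition.
\begin{enumerate}
\item[$(\mathrm S_J)$] Each element of $X_J$ killed by all $\partial_J$ lies in
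$\sum_{j\in J}\operatorname{im}(X_{J\sm j})$.
\end{enumerate}
\end{convention}

\begin{lem}\label{lem:lin}
Let $X$ be an $n$-cube.
\begin{enumerate}[\rm(a)]
\item If $X|J$ is exact whenever $|J|\leq r$, then $\HH^i(X)=0$ for $i<\min\{n,r\}$.
\item Assume that the maps of $X$ are injective and that $(\mathrm S_J)$ holds for
all $J\neq[n]$. Then $X$ has a splitting $(V_J)$. If $g=\sum_{J\neq[n]}v_J$ with
$v_J\in V_J$, and $J$ is maximal with $v_J\neq0$, then some $\partial_Jg$ is
non-zero. In particular, an element of $\sum_jX_{[n]\sm j}$ killed by $\g_i$ for
all $i\notin J_0$ lies in $X_{J_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_J$ be a complement of $\sum_{j\in J}\operatorname{im}(X_{J\sm j})$ in $X_J$.

(a) We may assume $r<n$. By induction on $|J|\leq r$, the map
$\bigoplus_{J'\subseteq J}V_{J'}\to X_J$ is bijective: it is the last component of
a morphism of exact cubes that is bijective at the other vertices and on $T$.
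So in degrees at most $r$ the complex of $X$ agrees with an acyclic complex.

(b) In a sum $g=\sum_{J\neq[n]}v_J$, let $J$ be maximal with $v_J\neq0$. Each
$\partial_J$ kills the other terms, and some $\partial_Jv_J$ is non-zero by
$(\mathrm S_J)$. This shows that the sum of the $V_J$ is direct, and it proves the
other assertions.
\end{proof}

\begin{convention}\label{conv:system}
A \emph{system} consists of a field $K$ of characteristic zero, integers
$D>n\geq0$, and disjoint sets of indeterminates $E_1,\ldots,E_n$, where $E_j$ has
distinguished members $\lambda_{j1},\ldots,\lambda_{jD}$. Until
Theorem~\ref{thm:cube} the $E_j$ are finite. Set
\begin{gather*}
A=K\alg{x_1,\ldots,x_D},\qquad s_j=\textstyle\sum_a\lambda_{ja}x_a,\\
K_J=K(E_j:j\in J),\qquad A_J=K_J\alg x/(s_j:j\in J).
\end{gather*}
This gives cubes $A_\bullet$ and $\comp A_\bullet$. Let $\g_j$ consist of the
derivations
$x_a\,\partial/\partial\lambda_{jb}-x_b\,\partial/\partial\lambda_{ja}$,
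together with $\partial/\partial u$ for the remaining $u\in E_j$. These kill $A$
and every $s_i$, so they act on both cubes as in Convention~\ref{conv:cube}.

The ring $A_{J_0}$ is an algebraic power series ring in $D-|J_0|$ variables over
$K_{J_0}$. After a linear change of the $\lambda_{ja}$ with $j\notin J_0$, the rings
$A_J$ with $J\supseteq J_0$ come from a system over $K_{J_0}$. We call it the
\emph{system at $J_0$}.

Given a prime $\p$ of $A$ of dimension $e\geq1$, set
$$\kappa=\kappa(\p),\qquad X_J=\kappa\otimes_AA_J,\qquad
\comp X_J=\kappa\otimes_A\comp A_J,$$
and let $F_J$ be the total ring of fractions of $X_J$.
\end{convention}

\begin{lem}\label{lem:geom}
With this notation, the following statements hold.
\begin{enumerate}[\rm(a)]
\item The maps of $A_\bullet$ and $\comp A_\bullet$ are flat away from the closed
points. Choose $x_a\notin\p$, and set $\mu_j=E_j\sm\lambda_{ja}$. For
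$J\subseteq J'$, the noetherian ring $X_{J'}$ is ind-\'etale over the polynomial ring
$X_J[\mu_j:j\in J'\sm J]$. The set $\g_j$ has the same $\kappa$-span as the partial
derivatives in the variables $\mu_j$.
\item One has $X_J\neq0$ if and only if $|J|<e$. A prime of height $h$ in $X_J$
contracts to a prime of dimension $e-|J|-h$ in $A_J$.
\item If $|J|\leq e-2$, then $X_J$ is geometrically integral over $\kappa$, and
$\comp X_J$ is a domain.
\item If $J\subseteq J'$ and $|J'|\leq e-1$, then the maps from $J$ to $J'$ in $X$,
$\comp X$, and $F$ are injective. If $|J'|\leq e-2$, then $F_J$ is algebraically
closed in $F_{J'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ring $K_{J'}\alg x$ is ind-\'etale over $K_J\alg x[E_j:j\in J'\sm J]$, and
the analogous map of formal series is flat. Once $x_a$ is inverted, the equation
$s_j=0$ simply eliminates $\lambda_{ja}$.

(b) By flatness the contracted prime has height $D-e+h$. This gives its dimension,
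which must be positive. Conversely, if $|J|<e$ then
$\dim(A_J/\p A_J)\geq e-|J|>0$. So $\p A_J$ has a non-maximal minimal prime, and
this lies over $\p$ by flatness.

(c) Let $\kappa'$ be a finite extension of $\kappa$, and let $B'$ be the integral
closure of $A/\p$ in $\kappa'$. It is finite over $A$ and local. The ring
$B''=B'\otimes_AK_J\alg x$ is local because $K_J/K$ is purely transcendental. It
is normal and excellent, so its completion is a domain of dimension $e$.
Grothendieck's connectedness theorem~\cite[XIII, 2.1]{SGA2} says that a quotient
of such a complete domain by at most $e-2$ elements has connected punctured
spectrum. Hence the punctured spectrum of $B''/(s_j:j\in J)$ is connected. It is
ind-smooth over $B'$, as in (a), so it is normal and therefore integral. Thus its
localization $\kappa'\otimes_AA_J$ is a domain. Finally, $\comp X_J$ is a
localization of $\comp A_J/\q\comp A_J$, where $\q$ is the kernel of $A_J\to X_J$.
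Now use Fact~\ref{fact:rings}.

(d) A flat map from a domain to a non-zero ring is injective. For the last
assertion, apply (c) to the system at $J$ and the prime $\q$ just mentioned.
\end{proof}

\begin{lem}\label{lem:fields}
Assume that $n\leq e-1$. Let $L_{[n]}$ be an algebraic closure of one of the field
factors of $F_{[n]}$, and let $L_J$ be the algebraic closure of
$\kappa(\mu_j:j\in J)$ in $L_{[n]}$.
\begin{enumerate}[\rm(a)]
\item The cube $L$ satisfies $(\mathrm S_J)$ for all $J$.
\item For $|J|\leq e-2$, the normalized trace $\tau_J\colon L_J\to F_J$ commutes
with the derivations and maps $L_{J'}$ into $F_{J'}$ for $J'\subseteq J$.
\item The cube $F$ satisfies $(\mathrm S_J)$ for $|J|\leq e-2$, and it has a splitting.
\end{enumerate}
Consequently, for arbitrary $n$ one has $\HH^i(F)=0$ for $i<\min\{n,e-1\}$.
\end{lem}

\begin{proof}
(a) Let $g\in L_J$ be killed by all $\partial_J$. Expand the algebraic function $g$
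as a power series in the variables $\mu_j$, centered at a general point over
$L_\emptyset$. No monomial involves every block $\mu_j$ with $j\in J$. By
inclusion-exclusion, $g$ is an alternating sum of the series obtained by
evaluating non-empty sets of blocks at the center. Each of these is algebraic in
the remaining blocks. Embedding them in $L_J$ over the field generated by
$L_\emptyset$, the variables, and $g$ gives the assertion.

(b) Derivations commute with traces. By Lemma~\ref{lem:geom}(d), the minimal
polynomial over $F_{J'}$ of an element of $L_{J'}$ stays irreducible over $F_J$.

(c) The condition $(\mathrm S_J)$ follows from (a) and (b). The remaining
assertions follow from Lemma~\ref{lem:lin}.
\end{proof}

We next remove the poles, using Cousin complexes. Note that $\partial\in\g_j$
defines a morphism of cubes $X\to X^j$.

\begin{lem}\label{lem:cousin}
Assume that $n\leq e-1$.
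\begin{enumerate}[\rm(a)]
\item The cube $X$ is exact.
\item If $n\leq e-2$, then $X$ satisfies $(\mathrm S_{[n]})$.
\item Assume that $n=e-1$. Let $z\in T(X)$ map to zero in $T(F)$, and assume that
$\partial z=0$ in $T(X^j)$ for all $j$ and all $\partial\in\g_j$. Then $z=0$.
\end{enumerate}
Consequently, for arbitrary $n$ one has $\HH^i(X)=0$ for $i<\min\{n,e-1\}$.
\end{lem}

\begin{proof}
The rings $X_J$ are regular, and the maps between them are flat. So their Cousin
complexes give an exact sequence of cubes, compatible with the derivations:
$$0\to X\to F\to G_1\to G_2\to\cdots,\qquad
(G_h)_J=\bigoplus_{\Ht\q=h}\HH^h_\q((X_J)_\q).$$
Set $P=F/X$. For a prime $\q$ of height $h$ in $X_{J_0}$, define a cube $G(J_0,\q)$
as follows. At $J\supseteq J_0$ it is the sum of the summands of $(G_h)_J$ indexed
by the minimal primes of $\q X_J$, and elsewhere it is zero.

Claim 1: $\HH^i(G(J_0,\q))=0$ for $i<\min\{n,e-h-1\}$.
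This cube is obtained by tensoring $\HH^h_\q((X_{J_0})_\q)$ with the
semilocalizations of the $X_J$ at these minimal primes, which are flat over
$X_{J_0}$. So it is a directed union of iterated extensions of the cube $F$ for the
system at $J_0$ and the prime $\q$, with degrees raised by $|J_0|$. That prime has
dimension $e-|J_0|-h$, and Lemma~\ref{lem:fields} gives the claim.

Claim 2: $G_h$ is the direct sum of the cubes $G(J_0,\q)$ for which $\Ht\q=h$ and
$\q$ is not $\g_j$-stable for any $j\in J_0$.
Let $\q'$ be a prime of $X_J$. Let $J_0$ be the set of $j$ for which $\q'$ is not
$\g_j$-stable, and set $\q=\q'\cap X_{J_0}$. In a polynomial ring over $\kappa(\q)$,
the only prime stable under all partial derivatives is zero. Hence
Lemma~\ref{lem:geom}(a) shows that $\q'$ is minimal over $\q X_J$. In
characteristic zero, minimal primes of a stable ideal are stable, and so are
contractions of stable primes. Thus $\q$ and all minimal primes of its extensions
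are stable under the same sets $\g_j$. The claim follows.

The cube $G(J_0,\q)^j$ is a sum of cubes $G(J_0\cup j,\q')$ with $\Ht\q'=h$. So the
bound in Claim 1 holds for $G_h$ and for each $G_h^j$. In the resolution of $P$ the
cube $G_h$ sits in degree $h-1$, whence $\HH^i(P)=0$ for $i<\min\{n,e-2\}$. As $F$
is exact, this gives (a). If $n\leq e-2$, it also shows that $T(X)\to T(F)$ is
injective, so (b) follows from Lemma~\ref{lem:fields}(c).

Now let $n=e-1$; we may assume $n\geq1$. The element $z$ comes from some
$u\in\HH^{n-1}(P)$. Since $F^j$ is exact, the map $\HH^{n-1}(P^j)\to T(X^j)$ is
injective. Hence $\partial u=0$ in $\HH^{n-1}(P^j)$ for all $j$ and
$\partial\in\g_j$. The spectral sequences of the resolutions of $P$ and $P^j$
vanish in total degree less than $n-1$. So $\HH^{n-1}(P)$ and $\HH^{n-1}(P^j)$ have
compatible finite filtrations whose quotients embed in $\HH^{n-h}(G_h)$ and
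$\HH^{n-h}(G_h^j)$. To prove $u=0$, it therefore suffices to show that the
derivations are jointly injective on each $\HH^{n-h}(G_h)$.

They preserve the summands in Claim 2, so consider $H=\HH^{n-h}(G(J_0,\q))$. Here
$J_0\neq\emptyset$, because $h\geq1$ and $X_\emptyset$ is a field. Choose
$j\in J_0$, $\partial\in\g_j$, and $y\in\q$ with $\partial y\notin\q$. Then
$G(J_0,\q)^j=G(J_0,\q)$. On $H$, the element $y$ is locally nilpotent and
$\partial y$ is invertible. Suppose that $0\neq v\in H$ and $\partial v=0$, and take
$r$ minimal with $y^rv=0$. Then $0=\partial(y^rv)=r(\partial y)y^{r-1}v$, a
contradiction. This proves (c). The last assertion is from Lemma~\ref{lem:lin}(a).
\end{proof}

\begin{lem}\label{lem:formal}
The cube $\comp X$ satisfies $(\mathrm S_J)$ for $|J|\leq e-2$. In particular, it
is exact if $n\leq e-1$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:lin}(b) and~\ref{lem:geom}(d) we need only prove the first
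assertion, and we may assume $J=[n]$ with $1\leq n\leq e-2$. Extend the complex of
$A_\bullet$ to degree $n+1$ by the map $A_{[n]}\to\bigoplus A_{[n]}$ whose
components are the finitely many $\partial_{[n]}$. Call this complex of
$A$-modules $C$, and define $\comp C$ in the same way from $\comp A_\bullet$. It
suffices to show that $\kappa\otimes_A\comp C\in\D^{\geq n+1}$.

The ideal of initial forms of $\p$ has height $D-e$. So there are
$f_1,\ldots,f_{D-e}\in\p$ whose initial forms $f_i^*$ form a regular sequence. Set
$B=A/(f)$ and $B^*=A/(f^*)$. For a prime $\q$ of dimension $e'\geq1$,
Lemma~\ref{lem:cousin} gives
$$\kappa(\q)\otimes_AC\in\D^{\geq\min\{n+1,e'-1\}}.$$
By Lemma~\ref{lem:geom}(b), each $B^*\otimes_AA_J$ is a complete intersection of
dimension $e-|J|$. Thus Lemma~\ref{lem:fiber}, with condition (2) at the closed
point, yields $B^*\otimes_AC\in\D^{\geq n+1}$.

The differentials of $C$ are homogeneous in $x$, after a shift of grading on each
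summand of the last term. Hence each graded piece of $B^*\otimes_AC$ is a direct
summand of it, and so lies in $\D^{\geq n+1}$. The $f_i^*$ and the $s_j$ together
form a regular sequence, so these are also the graded pieces of
$B\otimes_A\comp C$ for the correspondingly shifted $(x)$-adic filtration. That
filtration is complete, so $B\otimes_A\comp C\in\D^{\geq n+1}$.

Finally, $B_\p$ is artinian and $\comp C_\p$ has flat terms. If $i$ is least with
$\HH^i(\kappa\otimes\comp C)\neq0$, then $\HH^{i-1}(N\otimes\comp C)=0$ for all
$B_\p$-modules $N$ of finite length. An embedding $\kappa\to B_\p$ then shows that
$\HH^i(B_\p\otimes\comp C)\neq0$, so $i\geq n+1$.
\end{proof}

\begin{prop}\label{prop:inj}
If $n\leq e-1$, then $T(X)\to T(\comp X)$ is injective.
\end{prop}

\begin{proof}
Set $N_J=\comp A_J/A_J$, a flat $A_J$-module, so that $\comp X/X=\kappa\otimes_AN$.
As $X$ and $\comp X$ are exact, the assertion says that $\kappa\otimes_AN$ is exact.
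We use induction on $n$, for all systems and primes at once. The case $n=0$ is
clear. Let $n\geq1$, and let $g\in X_{[n]}$ lie in $\sum_i\comp X_{[n]\sm i}$. Then
all $\partial_{[n]}$ kill $g$, so Lemma~\ref{lem:cousin}(b) settles the case
$n\leq e-2$. Assume that $n=e-1$; in this case $X_{[n]}=F_{[n]}$.

Claim 1: $\partial g\in\sum_{i\neq j}X_{[n]\sm i}$ for $\partial\in\g_j$.
The $(n-1)$-cube $(\kappa\otimes_AN_J)_{J\ni j}$ consists of flat
$X_{\{j\}}$-modules. Apply the induction hypothesis and Lemma~\ref{lem:lin}(a) to the
system at $\{j\}$. They show that the fiber of this cube at a prime of height $h$
has no cohomology below degree $\min\{n-1,e-2-h\}=n-1-h$. So the cube is exact by
Lemma~\ref{lem:fiber}, and $T(X^j)\to T(\comp X^j)$ is injective. The class of
$\partial g$ is in the kernel of this map, which proves the claim.

Claim 2: Some $g_0\in g+\sum_iF_{[n]\sm i}$ is killed by every $\g_j$.
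By Claim 1, each $g'$ in this coset satisfies
\begin{equation}\label{eq:coset}
\partial_Jg'\in\sum_{i\notin J}F_{[n]\sm i}\qquad\text{for $J\neq\emptyset$.}
\end{equation}
Let $\Delta(g')$ be the set of $J$ such that some $\partial_Jg'$ is non-zero. It is
closed under taking subsets, and it omits $[n]$. Choose $g_0$ with $\Delta(g_0)$
minimal, and suppose that $\Delta(g_0)$ has a non-empty maximal member $J$. Each
$\partial_Jg_0$ is killed by $\g_i$ for $i\notin J$. So it lies in $F_J$,
by~\eqref{eq:coset} and Lemma~\ref{lem:lin}(b).

By Lemmas~\ref{lem:fields}(a) and~\ref{lem:lin}(b), the image of $g_0$ in $L_{[n]}$
is a sum of elements $v_{J'}\in L_{J'}$ with $J'\in\Delta(g_0)$. Therefore
$\partial_Jv_J=\partial_Jg_0$ in $L_J$. Applying the trace gives
$\partial_J\tau_J(v_J)=\partial_Jg_0$ in $F_J$, for all $\partial_J$. Hence
$\Delta(g_0-\tau_J(v_J))\subseteq\Delta(g_0)\sm\{J\}$. This contradicts minimality
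and proves the claim.

Lemma~\ref{lem:cousin}(c) now applies to the class of $g-g_0$, so
$g-g_0\in\sum_iX_{[n]\sm i}$. It follows that $g_0\in\sum_i\comp X_{[n]\sm i}$.
Lemmas~\ref{lem:formal} and~\ref{lem:lin}(b) then give $g_0\in\comp X_\emptyset$.
On the other hand, $g_0$ is algebraic over $\kappa$, since all partial derivatives
kill it in each field factor of $F_{[n]}$. The formal fiber $\comp X_\emptyset$ is
geometrically integral, so $g_0\in\kappa$. Thus $g$ is zero in $T(X)$.
\end{proof}

\begin{thm}\label{thm:cube}
For every system, with the sets $E_j$ now allowed to be infinite, the cube
$A_\bullet$ is exact and the $A$-module $T(A_\bullet)$ is $(x)$-adically separated.
\end{thm}

\begin{proof}
Assume first that the $E_j$ are finite, and set $N=\comp A_\bullet/A_\bullet$. At a
prime of dimension $e\geq1$, the fibers of $A_\bullet$ and $N$ have no cohomology
below degree $\min\{n,e-1\}$; see Lemma~\ref{lem:cousin},
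Proposition~\ref{prop:inj}, and Lemma~\ref{lem:lin}(a). This number is at least
$n-(D-e)$. At the closed point, $A_J$ has depth $D-|J|$, and $N_J$ has no local
cohomology. By Lemma~\ref{lem:fiber}, both cubes are exact. In particular,
$T(A_\bullet)\to T(\comp A_\bullet)$ is injective.

Let $\Sigma\subseteq A_{[n]}$ be the sum of the images of the $A_{[n]\sm j}$. We
conclude that an element $g\in A_{[n]}$ lies in $\Sigma$ as soon as each of its
homogeneous components does. This property implies that $A_{[n]}/\Sigma$ is
separated.

For infinite $E_j$, exactness follows by passing to the direct limit. The property
above also persists. Indeed, $g$ is defined over finite subsets of the $E_j$. An
expression of a component of $g$ as an element of $\Sigma$ uses finitely many
further indeterminates, and these can be specialized to suitable rational numbers.
\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

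In this section $k$ has characteristic zero. We begin with a vanishing result of
the kind that Gruson predicted for polynomial rings.

\begin{prop}\label{prop:gruson}
Let $A=k\alg{x_1,\ldots,x_D}$, and assume that $1\leq n<D$ and $|k|\geq\aleph_n$.
Let $W$ be the multiplicative set generated by the linear forms over $k$ in which
$x_D$ has coefficient $1$. Then $\Ext^i_A(A[W^{-1}],A)=0$ for $i\leq n$.
\end{prop}

\begin{proof}
Partition a transcendence basis of $k$ over $\bbq$ into $D$-tuples $\lambda_b$,
indexed by a set $\Omega$ with $|\Omega|=|k|$. Set $s_b=\sum_a\lambda_{ba}x_a$. For
$I\subseteq\Omega$, set
$$K(I)=\bbq(\lambda_b:b\in I),\quad Q_I=K(I)[x][s_b^{-1}:b\in I],\quad
\EE^p(I,-)=\Ext^p_{K(I)[x]}(Q_I,-).$$
Let $I''\subseteq I'$, and let $M$ be a $K(I')[x]$-module with $\EE^p(I'',M)=0$ for
$p<i$. Adjointness shows that $\EE^p(I',M)=0$ for $p<i$ and that
\begin{equation}\label{eq:edge}
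\EE^i(I',M)\cong\Hom_{K(I')[x]}(Q_{I'},\EE^i(I'',M)).
\end{equation}

Let $\mathbf B=(B_1,\ldots,B_m)$, with $m<D$, be a list of disjoint subsets of
$\Omega\sm I$ with marked elements $b_j\in B_j$. It determines a system over $K(I)$,
in which $E_j$ consists of the entries of the $\lambda_b$ for $b\in B_j$, and
$s_j=s_{b_j}$. Let $T(I;\mathbf B)$ be the direct sum of $[k:K(\Omega)]$ copies of
the module $T(A_\bullet)$ of this system. As $A=k\otimes_{K(\Omega)}K(\Omega)\alg x$,
we have $T(\Omega;\emptyset)\cong A$. Suppose that $m+1<D$, that $I_0\subseteq I$,
and that $b\in I\sm I_0$. Let $\mathbf B'$ be $\mathbf B$ followed by $I\sm I_0$,
marked at $b$. Theorem~\ref{thm:cube} and~\eqref{eq:face} give an exact sequence
\begin{equation}\label{eq:shift}
0\to T(I_0;\mathbf B)\to T(I;\mathbf B)/s_bT(I;\mathbf B)\to T(I_0;\mathbf B')\to0.
\end{equation}
In particular $T(I_0;\mathbf B)\subseteq T(I;\mathbf B)$. Each element of the larger
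module lies in such a submodule with $I_0$ finite.

Claim: If $i+m<D$, $I'\subseteq I$, and $|I'|\geq\aleph_i$, then
$\EE^p(I',T(I;\mathbf B))=0$ for $p\leq i$.

For $i=0$, this holds because $T(I;\mathbf B)$ is separated. Let $i\geq1$, and
choose $I''\subseteq I'$ of cardinality $\aleph_{i-1}$. By induction
and~\eqref{eq:edge}, it suffices to show that a class
$\xi\in\EE^i(I'',T(I;\mathbf B))$ is zero if it is divisible by $s_b$ for all
$b\in I'$. The module $Q_{I''}$ has a resolution by free modules of rank at most
$\aleph_{i-1}$. So $\xi$ comes from a class $\xi_0\in\EE^i(I'',T(I_0;\mathbf B))$,
for some $I_0$ with $I''\subseteq I_0\subseteq I$ and $|I_0|=\aleph_{i-1}$. Choose
$b\in I'\sm I_0$. Since $s_b$ divides $\xi$, the first map in~\eqref{eq:shift} kills
$\xi_0$. Hence $\xi_0$ comes from $\EE^{i-1}(I'',T(I_0;\mathbf B'))$, which is zero
by induction. This proves the claim.

The case $I'=I=\Omega$, $m=0$ gives
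$\RHom_A(A[s_b^{-1}:b\in\Omega],A)\in\D^{\geq n+1}$. Each $s_b$ is a unit in
$A[W^{-1}]$, so adjointness completes the proof.
\end{proof}

The next lemma is a form of the generic vanishing theorem of Gabber and
Loeser~\cite{GL}; see also~\cite[Theorem A.1]{AFST}. We need one choice of exponents
that works for all \'etale algebras, so we recall the known argument.

\begin{lem}\label{lem:GL}
Let $\alpha_1,\ldots,\alpha_n\in k$ be such that $1,\alpha_1,\ldots,\alpha_n$ are
linearly independent over $\bbq$. The Koszul cochain complex of the commuting
operators $\theta_j=(1+z_j)\,\partial/\partial z_j-\alpha_j$ on
$k\alg{x_1,\ldots,x_d,z_1,\ldots,z_n}$ is in $\D^{\geq n}$.
\end{lem}

\begin{proof}
This is a complex of flat $k[x]$-modules, so by Lemma~\ref{lem:fiber} it suffices to
treat its fibers. Set $u_j=1+z_j$. Each fiber is a direct limit of the analogous
complexes for \'etale algebras $B$ over $\kappa[u_1^{\pm1},\ldots,u_n^{\pm1}]$, where
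$\kappa$ is a field. By descending to a finitely generated field, we may assume
$\kappa=\bbc$.

Let $f\colon U=\Spec(B)\to G=(\bbc^*)^n$ be the structure map. By Deligne's
comparison theorem for regular connections~\cite[II, 6.2]{De}, our complex computes
$\HH^*(U,\mathcal L)$, where $\mathcal L$ is the rank one local system spanned by
$\prod_ju_j^{\alpha_j}$. Choose a smooth compactification
$\iota\colon U\to\overline U$ with normal crossing boundary, such that $f$ extends to
$\overline U\to(\mathbb P^1)^n$. Let $V$ be the preimage of $G$; it is proper over
$G$. Along a component $Z$ of $\overline U\sm V$, some $\ord_Z(u_j)$ is non-zero, so
the monodromy $\exp(2\pi\sqrt{-1}\sum_j\alpha_j\ord_Z(u_j))$ is not $1$. Hence
$\mathbf R\iota_*\mathcal L$ has zero stalks outside $V$, and
$$\HH^i(U,\mathcal L)\cong\HH^i_c(V,\mathbf R\iota_*\mathcal L)
\cong\HH^i_c(G,\mathbf Rf_*\mathcal L).$$
The last space is Verdier dual to $\HH^{2n-i}(G,f_!\mathcal L^\vee)$. Here
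$f_!\mathcal L^\vee$ is a constructible sheaf because $f$ is \'etale. By Artin's
vanishing theorem, a constructible sheaf on an affine variety of dimension $n$ has
no cohomology above degree $n$. So $\HH^i(U,\mathcal L)=0$ for $i<n$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $R=k\alg{x_1,\ldots,x_d}$, and assume that $1\leq n\leq d$ and
$|k|\geq\aleph_n$. Then $\Ext^i_R(\comp R,R)=0$ for $i<n$.
\end{prop}

\begin{proof}
We shall factor the natural map as $R\to Y\to\comp R$, where $Y$ is a complex with
$\RHom_R(Y,R)\in\D^{\geq n}$. This suffices. Indeed, $\comp R$ is then a retract of
$\comp R\otimes_RY$, so $\RHom_R(\comp R,R)$ is a retract of
$\RHom_R(\comp R,\RHom_R(Y,R))\in\D^{\geq n}$.

For $0\leq j\leq n$, set $R_j=k\alg{x,z_1,\ldots,z_j}$. For $j\geq1$, let $W_j$ be
generated by the forms $z_j-\ell$, with $\ell$ linear over $k$ in
$x,z_1,\ldots,z_{j-1}$. Weierstrass division gives $R_j/(w)=R_{j-1}[z_j]/(w)$ for
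$w\in W_j$. Hence
$$Q_j:=R_j[W_j^{-1}]/R_j=R_{j-1}[z_j][W_j^{-1}]/R_{j-1}[z_j]$$
is the directed union of the finite free $R_{j-1}$-modules $w^{-1}R_j/R_j$. Set
$P_0=R$ and
$$P_j=Q_j\otimes_{R_{j-1}}P_{j-1}=P_{j-1}[z_j][W_j^{-1}]/P_{j-1}[z_j].$$
Expand in powers of $z_j^{-1}$ and take the coefficient of $z_j^{-1}$. This defines
residue maps $Q_j\to R_{j-1}$ and $P_j\to P_{j-1}$. Let $\rho\colon P_j\to R$ denote
the composite.

Claim: The map $R_j\to\Hom_R(P_j,R)$ given by $a\mapsto\rho(a\cdot-)$ is bijective,
and $\Ext^i_R(P_j,R)=0$ for $0<i<n$.

The residue pairing and the connecting homomorphism give isomorphisms
$$\Hom_{R_{j-1}}(w^{-1}R_j/R_j,R_{j-1})\cong R_j/(w)\cong\Ext^1_{R_j}(w^{-1}R_j/R_j,R_j)$$
of inverse systems over $W_j$. On each side the Ext-modules in other degrees are
zero. Passing to derived limits, as Gruson does in~\cite{Gr}, we obtain
$$\Ext^i_{R_{j-1}}(Q_j,R_{j-1})\cong{\varprojlim}^{(i)}R_j/(w)\cong\Ext^{i+1}_{R_j}(Q_j,R_j).$$
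Since $n<d+j$, Proposition~\ref{prop:gruson} applies to $R_j$ and $W_j$. It shows
that this module is $R_j$, by the natural map, for $i=0$, and that it is zero for
$0<i<n$. The claim follows by induction from the isomorphism
$\RHom_R(P_j,R)\simeq\RHom_{R_{j-1}}(Q_j,\RHom_R(P_{j-1},R))$.

Set $P=P_n$. The derivations $\partial_j=\partial/\partial z_j$ act $R$-linearly on
$P$ by the quotient rule. We have $\rho\partial_j=0$, because $\partial_j$ commutes
with the residues in later variables, and a derivative in $z_j$ has no residue in
$z_j$. Each element of $P$ is killed by an ideal $(w_1,\ldots,w_n)$ with
$w_j\in W_j$. So $\comp R\otimes_RP$ is a $k[[x,z]]$-module. The Leibniz rule holds
for this action, as one sees by replacing a series with a polynomial in $z$ modulo
$(w_1^2,\ldots,w_n^2)$.

Since $k$ is uncountable, we can choose $\alpha_j$ and $\theta_j$ as in
Lemma~\ref{lem:GL}. Define commuting operators on $P$ by
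$\theta_j^*(p)=-\partial_j((1+z_j)p)-\alpha_jp$. Then
\begin{equation}\label{eq:adjoint}
\rho(a\,\theta_j^*(p))=\rho(\theta_j(a)\,p)\qquad\text{for $a\in k[[x,z]]$ and $p\in P$.}
\end{equation}
Let $Y$ be the Koszul complex of the $\theta_j^*$ on $P$, in degrees $-n,\ldots,0$.
Consider the spectral sequence $\Ext^q_R(Y^{-p},R)\Rightarrow\HH^{p+q}(\RHom_R(Y,R))$.
By the claim, the rows with $0<q<n$ vanish. By the claim and~\eqref{eq:adjoint}, the
row $q=0$ is the complex of Lemma~\ref{lem:GL}. Hence $\RHom_R(Y,R)\in\D^{\geq n}$.

Finally, each $\theta_j$ kills the formal series $\chi=\prod_j(1+z_j)^{\alpha_j}$.
By~\eqref{eq:adjoint}, the rule $p\mapsto\rho(\chi p)$ defines a morphism
$Y\to\comp R$. It sends the class of $1/(z_1\cdots z_n)$ to $\chi(0)=1$. This class
therefore gives the required morphism $R\to Y$.
\end{proof}

We turn to the upper bound. The next lemma is akin to the strong injectivity
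property of algebraic power series studied in~\cite{CPR}.

\begin{lem}\label{lem:pure}
For a subfield $K\subseteq k$, the natural map
$k\alg x\otimes_{K\alg x}K[[x]]\to k[[x]]$ is injective, and its cokernel is flat
over $k\alg x$.
\end{lem}

\begin{proof}
Both modules are flat over $A=k\alg x$. Using prime filtrations, it suffices to
show that $B\otimes_{K\alg x}K[[x]]\to\comp B$ is injective for each domain
$B=A/\p$. The ring $A$ is a directed union of local subrings $A'$, essentially of
finite type over $K\alg x$ and with maximal ideal $(x)A'$, such that $A'\to A$ is
faithfully flat. We may assume that each $A'$ contains generators of $\p$. Then the
image $B'$ of $A'$ in $B$ has $B'\to B$ faithfully flat, so $\comp{B'}\to\comp B$ is
injective.

The ring $B'\otimes_{K\alg x}K[[x]]$ is noetherian. It is a domain, because it is
flat over $B'$ and the formal fibers of $K\alg x$ are geometrically integral. By
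Krull's intersection theorem it embeds in its $(x)$-adic completion, which is
$\comp{B'}$. Now take the union over $B'$.
\end{proof}

\begin{prop}\label{prop:upper}
With $R$ and $c$ as in Theorem~\ref{thm:alg}, one has $\pd_R(\comp R)\leq c$.
\end{prop}

\begin{proof}
By base change we may assume $R=k\alg x$, and by Fact~\ref{fact:pd} we may assume
$1\leq t<\infty$. Write $k$ as an increasing union of subfields $k_\alpha$, for
$\alpha<\omega_t$, of cardinality at most $\aleph_{t-1}$. Set
$R_\alpha=k_\alpha\alg x$ and $F_\alpha=R\otimes_{R_\alpha}\comp{R_\alpha}$. By
Lemma~\ref{lem:pure}, the $F_\alpha$ form a chain of submodules of $\comp R$. Their
union is $\comp R$, because a series has only countably many coefficients.

The module $F_\alpha/\bigcup_{\beta<\alpha}F_\beta$ is $R\otimes_{R_\alpha}G_\alpha$,
where $G_0=\comp{R_0}$ and
$$G_\alpha=\varinjlim_{\beta<\alpha}\comp{R_\alpha}\big/
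\bigl(R_\alpha\otimes_{R_\beta}\comp{R_\beta}\bigr)\qquad\text{for $\alpha>0$.}$$
Lemma~\ref{lem:pure} shows that $G_\alpha$ is flat over $R_\alpha$. So
$\pd_{R_\alpha}(G_\alpha)\leq t$ by Fact~\ref{fact:pd}. Thus $\comp R$ has a
continuous well-ordered filtration whose quotients have projective dimension at
most $t$. Auslander's lemma gives $\pd_R(\comp R)\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Note that $|k|=|R|$. The vanishing hypothesis of Lemma~\ref{lem:dual} holds by
Fact~\ref{fact:hom} when $\min\{e,c\}\leq1$. Otherwise it holds by
Proposition~\ref{prop:lower} with $n=\min\{e,c\}$. Proposition~\ref{prop:upper}
supplies the remaining hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ascent}]
The implication (iii)$\implies$(ii) is clear. If (i) fails, let $M$ be the
normalization of a two-dimensional domain quotient of $R$. It has depth $2$, so
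Theorem~\ref{thm:alg} gives $\Ext^1_R(\comp R,M)=0\neq\Ext^2_R(\comp R,M)$. Thus (ii)
fails.

Assume (i), so that $\pd_R(\comp R)\leq1$, and let $S$ and $M$ be as in (iii). Let
$M_0\subseteq M$ be the submodule from Fact~\ref{fact:hom}, and set $M'=M/M_0$.
Theorem~\ref{thm:old} gives $\Ext^i_R(S,M_0)=0$ for $i\geq1$. Hence
$\Hom_R(S,M')=0$, and $H=\Ext^1_R(S,M')\cong\Ext^1_R(S,M)$ is finitely generated
over $S$. Since $\comp S\cong\comp R$, adjointness yields
$\Ext^1_R(\comp R,M')\cong\Hom_S(\comp S,H)$. By Fact~\ref{fact:hom} this is an
$S$-submodule of $H$, so it satisfies NAK. The higher modules $\Ext^i_R(\comp R,M')$
are zero. By Theorem~\ref{thm:old}, the structure of $M'$ extends to $\comp R$, and
hence to $S$. Therefore $M'\cong\Hom_R(S,M')=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:an}}\label{sec:an}

We use a theorem of Hartogs, which follows from Baire's theorem and Cauchy's
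estimates: a series $f\in\bbc[[x_1,\ldots,x_d]]$ converges if
$f(z,\lambda z)\in\bbc\{z\}$ for all $\lambda$ in a non-empty open subset of
$\bbc^{d-1}$.

\begin{convention}
Set $\OO=\bbc\{x,y\}$, and fix an $\OO$-linear endomorphism $\psi$ of
$\comp\OO/\OO$. We use the same letter for a series and its class. For
$f\in\comp\OO$ write
$$f^\lambda=f(z,\lambda z)=\sum_nf_n(\lambda)z^n.$$
In this way $\comp\OO$ is identified with the set of sequences of polynomials $f_n$
with $\deg(f_n)\leq n$. For $b\in\bbc[[z]]$, the coefficient of $z^n$ is $b_n$.
Reduction modulo $y-\lambda x$ turns $\psi$ into a $\bbc\{z\}$-linear endomorphism of
$\bbc[[z]]/\bbc\{z\}$ that sends $f^\lambda$ to $\psi(f)^\lambda$. Let $U$ be the
annulus $1/2<|\lambda|<2$.
\end{convention}

The next lemma is an automatic continuity statement. Its proof exploits the
phenomenon, found by Lelong~\cite{Le}, that a divergent series can converge on a
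sufficiently thin uncountable set of lines.

\begin{lem}\label{lem:cantor}
Let $f,h\in\comp\OO$ with $\psi(f)=h$. For $b\in\bbc[z]$ set
$$\|b\|_{\lambda,N}=\max_{n\leq N}\max\{|b_n|,|(bf^\lambda)_n|\}.$$
There are an open disc $U'\subseteq U$, an integer $m\geq0$, and $C\geq1$ such that
$$|(bh^\lambda)_N|\leq C^{N+1}\|b\|_{\lambda,N+m}
\qquad\text{for all $\lambda\in U'$, $N\geq0$, and $b\in\bbc[z]$.}$$
\end{lem}

\begin{proof}
Suppose not. We construct a series $g$ in stages. At each stage we have some number
$m$ of disjoint closed discs $\Delta\subseteq U$ of positive radius, a polynomial
$a_\Delta\in\bbc[z]$ for each disc, and polynomials $g_n(\lambda)$ of degree at most
$n$ for $n<m$. These satisfy
\begin{equation}\label{eq:inv}
|g_n(\lambda)-(a_\Delta f^\lambda)_n|<2\qquad\text{for $\lambda\in\Delta$ and $n<m$.}
\end{equation}
Start with one disc, $a_\Delta=0$, and $g_0=0$. Step $j\geq1$ treats one of the
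current discs $\Delta$. We schedule the steps so that every disc that appears
contains a disc that is treated later.

Choose $\ve>0$ such that $\ve<2^{-j}$ and $\ve\sum_{n<m}\sup_U|h_n|<2^{-j}$, and such
that the left sides in~\eqref{eq:inv} are all less than $2-\ve$. Apply our
supposition to the interior of $\Delta$, the current $m$, and $C=12j/\ve$. After
scaling, we obtain $\lambda_*$ in this interior, an integer $N$, and $b$ of degree at
most $N+m$ such that
\begin{equation}\label{eq:bad}
\|b\|_{\lambda,N+m}<\ve\qquad\text{and}\qquad|(bh^\lambda)_N|>(6j)^{N+1}
\end{equation}
for $\lambda=\lambda_*$. Pick an interior point in each disc $\Delta'$, using
$\lambda_*$ for $\Delta$. For $m\leq n\leq N+m$, let $g_n$ be the polynomial of
degree less than $m$ that agrees with $(a_{\Delta'}f^\lambda)_n$ at each chosen
point. Shrink the discs around these points until the new errors are less than $1$
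and~\eqref{eq:bad} holds throughout $\Delta$.

Now replace $\Delta$ by $N+2$ small disjoint discs
$\Delta_0,\ldots,\Delta_{N+1}\subseteq\Delta$, centered at equally spaced points of a
circle. Attach $a_\Delta+b$ to $\Delta_0$, and attach $a_\Delta$ to the others.
There are now $m+N+1$ discs, and~\eqref{eq:inv} holds for them. The values at the new
centers of a polynomial of degree at most $N$ satisfy a fixed linear relation whose
coefficients are roots of unity. By continuity of the Lagrange coefficients, we can
take the discs so small that
\begin{equation}\label{eq:lagr}
|P(\lambda_0)|\leq2\sum_{i=1}^{N+1}|P(\lambda_i)|
\qquad\text{whenever $\deg(P)\leq N$ and $\lambda_i\in\Delta_i$.}
\end{equation}
This finishes step $j$.

Let $Z$ be the compact set of points that lie in a disc at every stage. It meets
every disc. For $\lambda\in Z$, the attached polynomials converge coefficientwise to
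a series $a_\lambda$ with bounded coefficients, so $a_\lambda\in\bbc\{z\}$.
By~\eqref{eq:inv}, the series $g^\lambda-a_\lambda f^\lambda$ converges. Choose
$G\in\comp\OO$ with $\psi(g)=G$. Then $r_\lambda=G^\lambda-a_\lambda h^\lambda$
converges for every $\lambda\in Z$.

We claim that, for each step $j$, one of its discs $\Delta_i$ satisfies
$|(r_\lambda)_N|>j^{N+1}$ for all $\lambda\in Z\cap\Delta_i$. Otherwise, choose
$\lambda_i\in Z\cap\Delta_i$ violating this, for every $i$. Set
$P(\lambda)=G_N(\lambda)-(a_\Delta h^\lambda)_N$, a polynomial of degree at most $N$.
The later steps change $(a_\lambda h^\lambda)_N$ by at most $1$ in total. Hence
$|P(\lambda_0)-(bh^{\lambda_0})_N|$ and the numbers $|P(\lambda_i)|$ for $i\geq1$ are
at most $2j^{N+1}$. Now~\eqref{eq:lagr} gives
$$|(bh^{\lambda_0})_N|\leq2(2N+3)j^{N+1}\leq(6j)^{N+1},$$
contrary to~\eqref{eq:bad}. This proves the claim.

By our schedule, there is an infinite nested sequence of discs as in the claim. Their
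intersection contains a point $\lambda\in Z$, and $r_\lambda$ diverges. This is a
contradiction.
\end{proof}

For a complex sequence $a=(a_n)$, set
$f_a=\sum_{n\text{ even}}a_nx^n+\sum_{n\text{ odd}}a_ny^n$. Call $a$ \emph{rapid} if
$|a_0|\geq1$ and $|a_n|\geq n^n|a_{n-1}|^2$ for all $n\geq1$.

\begin{lem}\label{lem:rapid}
If $a$ is rapid, then $x^m\psi(f_a)=Vf_a$ for some $m\geq0$ and $V\in\OO$.
\end{lem}

\begin{proof}
Set $f=f_a$ and $\gamma_n=|a_n|$. On $U$ we have
$2^{-n}\gamma_n\leq|f_n|\leq2^n\gamma_n$. Also
\begin{equation}\label{eq:growth}
\gamma_{l-1}\leq l^{-l/2}\gamma_l^{1/2}\qquad\text{for $l\geq1$.}
\end{equation}
Apply Lemma~\ref{lem:cantor}, and replace $h$ by $x^mh$. Then
$|(bh^\lambda)_N|\leq C^{N+1}\|b\|_{\lambda,N}$ on $U'$. Fix $\lambda\in U'$; no
constant below depends on it. The Hahn--Banach theorem gives
$$(bh^\lambda)_N=\sum_{n\leq N}u_{N-n}b_n+\sum_{n\leq N}v_{N-n}(bf^\lambda)_n
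\qquad\text{for all $b$,}$$
with $|u_i|,|v_i|\leq C^{N+1}$. That is, $h^\lambda\equiv u+vf^\lambda$ modulo
$z^{N+1}$. Write $v^{(N)}$ for this polynomial $v$.

Set $w=v^{(N+1)}-v^{(N)}$ and $B=2C^{N+2}$. Then $|w_n|$ and $|(wf^\lambda)_n|$ are
at most $B$ for $n\leq N$. We show by induction on $i$ that, for large $N$,
\begin{equation}\label{eq:w}
|w_i|\leq\gamma_{N-2i}^{-1/2}\qquad\text{for $i\leq N/3$.}
\end{equation}
Set $l=N-2i\geq N/3$, and consider $(wf^\lambda)_{N-i}=\sum_jw_jf_{N-i-j}(\lambda)$.
A term with $j<i$ has absolute value at most $2^N$, by induction
and~\eqref{eq:growth}, since $N-i-j<N-2j$. A term with $j>i$ has absolute value at
most $2^NB\gamma_{l-1}$. Solving for the term $j=i$ gives
$$|w_i|\leq(N+1)4^NB\,\gamma_{l-1}/\gamma_l\leq(N+1)4^NB\,l^{-l/2}\gamma_l^{-1/2}.$$
This proves~\eqref{eq:w} for all $N$ beyond a bound that depends only on $C$.

If $i\leq n<N/3$, then~\eqref{eq:growth} and~\eqref{eq:w} give
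$|w_i|\gamma_n\leq(N/3)^{-N/6}$. So there is $N_0$ such that $|w_n|$ and
$|(wf^\lambda)_n|$ are at most $2^{-N}$ whenever $N\geq3n+N_0$. Hence the $v^{(N)}$
converge coefficientwise to a series $\sum_nv_n(\lambda)z^n$. Comparison with
$v^{(3n+N_0)}$ yields a constant $C_1$ such that, on $U'$,
\begin{equation}\label{eq:v}
|v_n|\leq C_1^{n+1}\qquad\text{and}\qquad
\Bigl|h_n-\sum_{j\leq n}v_jf_{n-j}\Bigr|\leq C_1^{n+1}.
\end{equation}

We show by induction that $v_i$ is a polynomial of degree at most $i$. For $n>i$, the
function $P_n=h_n-\sum_{j<i}v_jf_{n-j}$ is a polynomial of degree at most $n$.
By~\eqref{eq:v} there is a constant $C_2$ with
$$|P_n/f_{n-i}-v_i|\leq C_2^n\gamma_{n-i-1}/\gamma_{n-i}\leq C_2^n(n-i)^{-(n-i)}
\qquad\text{on $U'$.}$$
For $n-i$ even, $P_n/f_{n-i}$ is a polynomial of degree at most $n$ in $\lambda$.
Enlarging a disc by a factor $\sigma$ multiplies the maximum of such a polynomial by
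at most $\sigma^n$. Applying this to successive differences shows that $v_i$ extends
to an entire function. For $n-i$ odd, $\lambda^{-i}P_n/f_{n-i}$ is a polynomial of
degree at most $n$ in $1/\lambda$. So $\lambda^{-i}v_i$ is likewise an entire function
of $1/\lambda$. Liouville's theorem completes the induction.

Thus the $v_i$ define a series $V\in\comp\OO$. By~\eqref{eq:v} and Hartogs' theorem,
both $V$ and $h-Vf$ converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
(a) Assume first that $d=2$. The module $\comp\OO/\OO$ is flat, hence torsion-free.
For rapid $a$, Lemma~\ref{lem:rapid} says that $f_a$ is an eigenvector of $\psi$,
with eigenvalue $v_a\in\OO[1/x]$. Fix a rapid sequence $a$, and let $b$ be any
sequence.

If $f_{a'}$ and $f_a$ are linearly dependent in $\comp\OO/\OO$, then restriction to a
general line gives a bound $|a'_n|\leq C^{n+1}|a_{n+r}|$ for some $C$ and $r$. So we
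can choose $a'$ growing so fast that the sequences $a'$, $a'+b$, $a'+a$, and
$a'+b+a$ are rapid, and each of $f_{a'}$ and $f_{a'+b}$ is independent of $f_a$. Two
independent eigenvectors whose sum is an eigenvector have the same eigenvalue. Hence
$v_{a'}=v_a=v_{a'+b}$, and so $\psi(f_b)=v_af_b$.

Write $v_a=V/x^m$. Then $x^m\psi-V$ kills $\bbc[[x^2]]$, and by linearity it kills
$\bbc[[x]]$. This ring maps onto $\bbc[[z]]$ on each line $y=\lambda x$. So
$x^m\psi-V$ induces zero on all these lines, and it is zero by Hartogs' theorem. If
$m>0$, then $V(0,y)$ kills $\bbc[[y]]/\bbc\{y\}$, so $x$ divides $V$ and we may cancel
it. Thus $\psi$ is multiplication by an element of $\OO$.

For $d>2$, an endomorphism $\psi$ induces a multiplication on each plane through the
origin. So on the line $(z,\lambda z)$, with $\lambda\in\bbc^{d-1}$, it is
multiplication by a unique convergent series $\sum_iv_i(\lambda)z^i$. The function
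$v_i$ is a polynomial of degree at most $i$ on every affine line, and hence on
$\bbc^{d-1}$. The $v_i$ therefore define a formal series $V$. Two applications of
Hartogs' theorem show that $V$ converges and that $\psi=V$.

(b) and (c) Let $A=\bbc\{x_1,\ldots,x_e\}$ with $e\geq2$. Given a map
$\comp A\to\comp A/A$, subtract multiplication by a lift of the image of $1$. The
result factors through $\comp A/A$, so (a) shows that the given map lifts to
$\comp A\to\comp A$. Since $\Ext^1_A(\comp A,\comp A)=0$, we get
$\Ext^1_A(\comp A,A)=0$. With Fact~\ref{fact:hom}, this verifies the vanishing
hypothesis of Lemma~\ref{lem:dual} for $c=2$, and (b) follows. Under the continuum
hypothesis $\pd_R(\comp R)\leq2$ by Fact~\ref{fact:pd}, and (c) follows.
\end{proof}

\section{Explicit Computations}\label{sec:ex}

Over a discrete valuation ring that is not complete, $\Ext^1_R(\comp R,R)$ is an
injective $\comp R$-module with exactly one summand $E_R(k)$; see~\cite{AS}. Here is
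the higher-dimensional picture for our rings.

\begin{prop}\label{prop:regular}
Let $R$ be a regular local ring of dimension $d\geq1$. Assume one of the following.
\begin{enumerate}[\rm(1)]
\item $R$ is algebraic, and $p=\min\{d,c\}$ with $c$ as in Theorem~\ref{thm:alg}.
\item $R$ is analytic, $p=\min\{d,2\}$, and either $d\leq2$ or the continuum
hypothesis holds.
\end{enumerate}
Then $\Ext^i_R(\comp R,R)=0$ for $i\neq p$. The module $H=\Ext^p_R(\comp R,R)$ has
$\id_{\comp R}(H)=d-p$ and $\RHom_{\comp R}(k,H)\simeq\shift^{p-d}k$. In particular,
if $p=d$, then $H$ is injective with exactly one summand $E_R(k)$.
\end{prop}

\begin{proof}
The vanishing follows from Theorems~\ref{thm:alg} and~\ref{thm:an} and
Facts~\ref{fact:pd} and~\ref{fact:hom}. Applying $\Hom_R(\comp R,-)$ to an injective
resolution of $R$ of length $d$ gives $\id_{\comp R}(H)\leq d-p$. Adjointness gives
$\RHom_{\comp R}(k,\shift^{-p}H)\simeq\RHom_R(k,R)\simeq\shift^{-d}k$.
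\end{proof}

\begin{ex}
Let $R=\bbc\alg{x_1,\ldots,x_d}$ with $d\geq2$, and let $1\leq i<d$. Then
$$\Ext^i_R(\bbc[[x_1,\ldots,x_d]],R)\neq0\quad\Longleftrightarrow\quad
2^{\aleph_0}=\aleph_i.$$
So the vanishing of each of these modules is independent of ZFC, provided that ZFC is
consistent.
\end{ex}

\begin{ex}
Let $R=k\alg{x_1,\ldots,x_d}$ with $\operatorname{char}(k)=0$, $d\geq2$, and
$|k|\geq\aleph_d$; or let $R=\bbc\{x_1,x_2\}$ and $d=2$. Then $\Ext^i_R(\comp R,R)=0$
for all $i<d$, although $R$ is not complete. Hence the degree $\dim_R(M)$ cannot be
omitted from Theorem~\ref{thm:old}(iii). Moreover, the sequence
$0\to\m\to R\to k\to0$ gives $\Ext^1_R(\comp R,\m)\cong k$. So an individual
Ext-module in positive degree can satisfy NAK without being zero.
\end{ex}

\begin{disc}
Two cases are left open. Our lower bounds use characteristic zero, through traces,
derivations, and Lemma~\ref{lem:GL}. For analytic rings of dimension at least three,
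we have not determined the non-vanishing degrees above $1$ when the continuum
hypothesis fails.
\end{disc}

\end{document}
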